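\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cod}{\operatorname{Cod}}

\title[Dicritical foliations: determinacy and limits of centres]{Holomorphic foliations of codimension 1 in the dicritical case: determinacy and limits of centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular holomorphic foliations, finite determinacy, unfoldings, centres}

\begin{document}

\begin{abstract}
In every dimension, a germ of codimension one foliation whose initial part is dicritical, of degree at most $3$ and singular in codimension two is conjugate to this initial part or is given by a closed meromorphic form. This proves a strong form of a conjecture of Cerveau, Lins Neto and Ravara-Vago, and the bound $3$ is optimal. In dimension $3$ and in every degree, we give a necessary and sufficient condition for the initial part to determine the foliation.
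\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to compare a germ of codimension one foliation at $0\in\C^n$, $n\geq3$, with its term of lowest order. Let $\F_\omega$ be the foliation defined by an integrable germ of $1$-form
$$\omega=\omega_\nu+\omega_{\nu+1}+\cdots,$$
where $\omega_k$ has homogeneous coefficients of degree $k$, and let $R$ be the radial vector field. We always assume that the \emph{initial part} $\omega_\nu$ satisfies
\begin{equation}\tag{H}
i_R\omega_\nu=0\quad(\omega_\nu\text{ is \emph{dicritical}}),\qquad \Cod\Sing\omega_\nu\geq2 .
\end{equation}
Then $\F_{\omega_\nu}$ is the cone over a foliation $[\F_{\omega_\nu}]$ of degree $\nu-1$ on $\PP^{n-1}$. We call $\omega_\nu$ \emph{determining} if every $\F_\omega$ with this initial part is holomorphically conjugate to $\F_{\omega_\nu}$.

For $n=3$ and $\nu\geq3$, Camacho and Lins Neto \cite{CaLN} proved that $\omega_\nu$ is determining when all the singular points of $[\F_{\omega_\nu}]$ are of Kupka type. Cerveau, Lins Neto and Ravara-Vago \cite{CLR} extended this to the case where no singular point is a centre or has a nilpotent, possibly zero, linear part. Here a \emph{centre} is a point with a local first integral of Morse type. For $\nu\leq2$ the foliation $\F_\omega$ is given by a closed meromorphic form \cite[\S2]{CLR}. For $n=\nu=3$, the main theorem of \cite{CLR} gives a closed form in the presence of a centre, and a transversely affine structure in the presence of a point with zero linear part. In the presence of a nilpotent point it gives either a closed form or a conjugacy, under a non-resonance condition. The same paper states:

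\medskip
\noindent{\bf Conjecture} \cite[\S7]{CLR}. \emph{For $n=\nu=3$, the foliation $\F_\omega$ is conjugate to $\F_{\omega_3}$, or is given by a closed form, or is transversely affine.}
\medskip

The resonant case and the passage to higher dimensions are the first and third open problems of \cite{CLR}. Later, Molinuevo and Quallbrunn \cite{MQ} obtained determinacy in higher dimensions when $\omega_\nu$ has no non-trivial first order unfolding in the sense of Suwa \cite{S}; see also Perrella \cite{P}. For $n=3$ that hypothesis forces all singular points to be of Kupka type.

We need two definitions. A germ of plane foliation is \emph{rigid} if all its unfoldings are trivial (see \S\ref{s:not}). It is \emph{ramified} if, in suitable coordinates, it is given by
\begin{equation}\label{ram}
x\,dx+\big(l_0(y^k)+x\,l_1(y^k)\big)\,d(y^k),\qquad k\geq2,\quad l_0,l_1\in\OO(\C,0),\quad l_0\not\equiv0 .
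\end{equation}
For instance, a centre is ramified.

\begin{main}\label{main}
Let $n\geq3$ and let $\omega=\omega_\nu+\cdots\in\Omega^1(\C^n,0)$ be integrable and satisfy {\rm(H)}.
\begin{enumerate}
\item If $\nu\leq3$, then $\F_\omega$ is conjugate to $\F_{\omega_\nu}$ or is defined by a closed meromorphic $1$-form.
\item If $n=3$ and $\nu\geq2$, then $\omega_\nu$ is determining if and only if every singular point of $[\F_{\omega_\nu}]$ is rigid. When it is not determining, it is the initial part of infinitely many pairwise non-conjugate foliations, given by forms which agree with $\omega_\nu$ to arbitrarily high order.
\item A singular point of a plane foliation with non-zero linear part is non-rigid if and only if it is ramified.
\item If $n=\nu=3$, the following are equivalent:
\begin{itemize}
\item $\omega_3$ is not determining;
\item $[\F_{\omega_3}]$ is a limit of foliations of degree two having a centre;
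\item $[\F_{\omega_3}]$ is a plane section of a foliation of degree two on $\PP^3$ which is not a cone.
\end{itemize}
\item For each $\nu\geq4$ and each $n\geq3$ there is a polynomial form $\omega$ such that $\F_\omega$ is neither conjugate to $\F_{\omega_\nu}$ nor transversely projective.
\end{enumerate}
\end{main}

Point 1 proves the Conjecture in all dimensions and shows that its third alternative is not needed. Point 5 shows that the Conjecture fails for every $\nu\geq4$. Point 2 replaces the known sufficient conditions by an exact one. Point 3 makes explicit what the arguments of \cite[\S5]{CLR} extract from Loray's preparation theorem \cite{L}.

The main new tool is Theorem \ref{glob}: arbitrary unfoldings of the singular points of a polynomial foliation are induced by one convergent global unfolding. This gives the necessity in point 2. In degree two, the global unfolding can be chosen among foliations of degree two. A ramified point can then be deformed into a centre, and Dulac's theorem \cite{D} applies whatever the Milnor number and the resonances. Points with zero linear part are treated by a short study of a linear differential equation.

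\section{Notations, definitions and reminders}\label{s:not}

Forms defining foliations have singular sets of codimension at least two. An \emph{integrating factor} of $\omega$ is a non-zero meromorphic function $f$ such that $\omega/f$ is closed.

An \emph{unfolding} of an integrable germ $\theta\in\Omega^1(\C^m,0)$ is an integrable germ
$$\Theta=\sum A_i\,dx_i+\sum C_j\,dt_j\in\Omega^1(\C^m\times\C^r,0)\quad\text{with}\quad\sum A_i(x,0)\,dx_i=\theta .$$
It is \emph{equivalent} to $u\,\Phi^*\Theta$ whenever $u$ is a unit and $\Phi$ is a diffeomorphism preserving $t$, with $u=1$ and $\Phi={\rm id}$ on $t=0$. It is \emph{trivial} if every $C_j$ lies in the ideal $(A_1,\dots,A_m)$. This means that $\Theta$ is annihilated by vector fields $\partial_{t_j}+V_j$, with $V_j$ \emph{vertical}, that is, a combination of the $\partial_{x_i}$. Integrating these fields one after the other shows that a trivial unfolding is equivalent to the constant unfolding $\theta$.

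Let $m=2$ and $\theta=a\,dx+b\,dy$. We call $\theta$ \emph{rigid} if all its one-parameter unfoldings are trivial. For $\Theta=\alpha+C\,dt$ with $\alpha=A\,dx+B\,dy$, integrability reads
\begin{equation}\label{int}
\alpha\wedge\dot\alpha=\alpha\wedge dC+C\,d\alpha ,
\end{equation}
where the dot is $\partial_t$ and $d$ acts on $x,y$. Thus $C\,d\alpha$ lies in the ideal $(A,B)$, and Kupka points ($d\theta(0)\neq0$) are rigid. So are regular points. For any number of parameters, $\OO/(A,B)$ is a complete intersection which is finite over $\C\{t\}$. It is therefore a free $\C\{t\}$-module, whose rank is the Milnor number $\mu$ of $\theta$.

\begin{lemma}\label{multi}
If $\theta$ is rigid, its unfoldings with any number of parameters are trivial.
\end{lemma}

\begin{proof}
In a basis of $\OO/(A,B)$, the class of $\sum C_jdt_j$ is a $\C^\mu$-valued $1$-form on a polydisc of $\C^r$. By rigidity and analytic continuation, its pull-back by any holomorphic disc through $0$ vanishes. Such discs pass through every nearby point in every direction, so the form is zero.
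\end{proof}

The next lemma goes back to Cerveau and Mattei \cite{CM}.

\begin{lemma}\label{ext}
If $\theta\in\Omega^1(\C^m,0)$, $m\geq2$, has an integrating factor, so does every unfolding $\Theta$ of $\theta$.
\end{lemma}

\begin{proof}
At a regular point of $\theta$ we have $\Theta=u\,dF$, where $u$ is a unit and $F|_{t=0}$ is a submersion. The closed meromorphic forms defining either foliation are the $\varphi(F)\,dF$. Hence the integrating factor extends uniquely near this point, and so to a neighbourhood of the regular part of $\theta$ in $\C^m\times\C^r$. Since $\Cod\Sing\theta\geq2$, this neighbourhood contains a Hartogs figure whose hull contains the origin. Levi's extension theorem concludes.
\end{proof}

For a one-parameter unfolding of a plane germ, put
$$\kappa(\Theta)=\sup\{k\geq1:\ C\in(A,B,t^{k-1})\}.$$
So $\kappa-1$ is the order of $C$ in the free module $\OO/(A,B)$. It is infinite exactly when $\Theta$ is trivial, and the substitution $t\mapsto t^N$ multiplies $\kappa$ by $N$. Moreover $\kappa\geq k$ if and only if $i_Y\Theta\in(t^{k-1})$ for some vector field $Y$ transverse to $t=0$. Hence $\kappa$ is unchanged by units and by all diffeomorphisms preserving $\{t=0\}$.

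Now let $n=3$, and let $E(x,y,z)=(xz,yz,z)$ be a chart of the blow-up of the origin. By (H), $E^*\omega_\nu=z^{\nu+1}\theta(x,y)$, where $\theta$ defines $[\F_{\omega_\nu}]$. The form $z^{-\nu-1}E^*\omega$ is an unfolding of each germ of $\theta$, with parameter $z$. Let $\kappa(\omega)$ be the minimum of the numbers $\kappa$ of these unfoldings over the singular points of $[\F_{\omega_\nu}]$. Diffeomorphisms lift to the blow-up, so $\kappa(\omega)$ is a conjugacy invariant of $\F_\omega$. A vector field $R+O(2)$ lifts to $z$ times a field transverse to $z=0$. Thus $\kappa(\omega)=\infty$ if such a field annihilates $\omega$; in particular $\kappa(\omega_\nu)=\infty$.

For $n=3$ and $\nu\geq2$ we shall also use two elementary facts. First, no constant vector $v\neq0$ annihilates $\omega_\nu$, since otherwise $[\F_{\omega_\nu}]$ would be a pencil of lines. Second, the origin is the only point where $\omega_\nu$ has multiplicity $\nu$. Indeed, if $v$ were another one, the coefficients would be invariant under translation by $v$, and differentiating $i_R\omega_\nu=0$ along $v$ would give $i_v\omega_\nu=0$.

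Finally, we recall the case of order one of the preparation theorem.

\begin{theorem}[Loray {\cite[Theorem 1]{L}}]\label{loray}
Let $\Theta=A\,dx+\sum B_i\,dz_i$ be an integrable germ such that $A(x,0)$ has a simple zero at $x=0$. After a change $x\mapsto\phi(x,z)$ of the coordinate $x$ alone and multiplication by a unit, $\Theta=x\,dx+\eta_0+x\,\eta_1$, where $\eta_0,\eta_1$ are holomorphic $1$-forms in the variables $z$.
\end{theorem}

\section{Unfoldings of a cone and a sufficient condition for determinacy}

The gluing argument in the following lemma is a version with parameters of the one in \cite[\S4]{CLR}.

\begin{lemma}\label{cone}
Let $\omega_\nu\in\Omega^1(\C^3)$ satisfy {\rm(H)}. If all the singular points of $[\F_{\omega_\nu}]$ are rigid, then every unfolding $\Omega$ of the germ of $\omega_\nu$ at $0\in\C^3$ is trivial.
\end{lemma}

\begin{proof}
Let $Z$ be the vertical vector field such that $d\Omega=i_Z{\rm vol}$ on each slice $t={\rm const}$. Integrability gives $i_Z\Omega=0$. Since $i_Rd\omega_\nu=(\nu+1)\omega_\nu$, the zero set of $Z$ meets $t=0$ inside $\Sing\omega_\nu$. It therefore has codimension at least two.

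Near a point $m\neq0$ of $\C^3$ we can write $\omega_\nu=z^{\nu+1}\theta(x,y)$, with $z(m)\neq0$. Then $z^{-\nu-1}\Omega$ is an unfolding of a rigid germ, with parameters $z-z(m)$ and $t$. By Lemma \ref{multi}, it is annihilated by fields $\partial_{t_j}+V_j$ with $V_j$ a combination of $\partial_x,\partial_y$. Their flows give coordinates $(x',y',z,t)$ in which $\Omega=u\,z^{\nu+1}\theta(x',y')$, with $u=1$ on $t=0$. After replacing $z$ by $z\,u^{1/(\nu+1)}$, the form $\Omega$ no longer involves $t$ or $dt$. So, for a fixed $j$, there is near $(m,0)$ a field $Y_m=\partial_{t_j}+(\text{vertical})$ with
$$i_{Y_m}\Omega=0,\qquad i_{Y_m}d\Omega=0 .$$
The difference $Y_m-Y_{m'}$ is vertical and annihilates $d\Omega$. It thus equals $h_{mm'}Z$ with $h_{mm'}$ holomorphic.

Let $U\subset\C^3$ be a small open polydisc minus a smaller concentric closed one. For a small polydisc $T\subset\C^r$, the domains of the $Y_m$ cover $U\times T$. We have $H^1(U\times T,\OO)=0$ by Cartan's Laurent series argument \cite{Car}. Hence $h_{mm'}=h_m-h_{m'}$, and the fields $Y_m-h_mZ$ glue. By Hartogs' theorem we obtain a field $\partial_{t_j}+(\text{vertical})$ at the origin which annihilates $\Omega$.
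\end{proof}

\begin{theorem}\label{suff}
Let $\omega=\omega_\nu+\cdots\in\Omega^1(\C^n,0)$ be integrable and satisfy {\rm(H)}, with $n\geq3$ and $\nu\geq2$. Let $\omega'_\nu$ be the restriction of $\omega_\nu$ to a $3$-plane on which {\rm(H)} still holds.
\begin{enumerate}
\item If all the singular points of $[\F_{\omega'_\nu}]$ are rigid, then $\F_\omega$ and $\F_{\omega_\nu}$ are both conjugate to $\F_{\omega'_\nu}\times\C^{n-3}$.
\item If $\omega'_\nu$ has an integrating factor, so does $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the $3$-plane to be $x_4=\dots=x_n=0$. As in \cite{CLR,MQ}, we use the homotheties $H(x,s)=sx$. Since $i_R\omega$ has order at least $\nu+2$, the form $\Omega=s^{-\nu-1}H^*\omega$ is holomorphic. It has multiplicity $\nu$ along the $s$-axis. On the slice $s=0$ it induces $\omega_\nu$, and on the slices $s\neq0$ it induces foliations conjugate to $\F_\omega$. It is an unfolding of $\omega'_\nu$ with parameters $x_4,\dots,x_n,s$.

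In case (1), Lemma \ref{cone} gives a diffeomorphism preserving the parameters and taking $\Omega$ to $\omega'_\nu$, up to a unit. It sends the $s$-axis into the locus of multiplicity $\nu$, which is $x_1=x_2=x_3=0$. So it preserves the $s$-axis, and we restrict it to the slices. In case (2), we apply Lemma \ref{ext} and restrict the integrating factor to a generic slice.
\end{proof}

\section{From local unfoldings to global ones}

For a series $f=\sum f_{ij}x^iy^j$ we write $|f|_r=\sum|f_{ij}|r^{i+j}$, and similarly for forms and vector fields. We identify $2$-forms with functions by means of $dx\wedge dy$. We denote by $\Lambda=H^0(\PP^2,\Omega^1(4))$ the space of forms $\eta+q\,(x\,dy-y\,dx)$, where $\eta$ has coefficients of degree at most $2$ and $q$ is a quadratic form. Foliations of degree two are given by elements of $\Lambda$.

\begin{theorem}\label{glob}
Let $\theta=a\,dx+b\,dy$ be a polynomial form with finite singular set $S\subset\C^2$. For each $p\in S$, let $\Theta_p$ be a one-parameter unfolding of the germ of $\theta$ at $p$. Then there are $M,\varepsilon>0$ and an integrable form
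$$\Omega=\alpha+g\,dt,\qquad\alpha=\theta+\sum_{j\geq1}t^j\alpha_j,\qquad g=\sum_{j\geq0}t^jg_j,$$
with the following properties:
\begin{enumerate}
\item $\alpha_j$ and $g_j$ are polynomial, $\deg\alpha_j\leq Mj$, $\deg g_j\leq M$, and $|\alpha_j|_1+|g_j|_1=O(\varepsilon^{-j})$;
\item for each $p\in S$, the germ of $\Omega$ at $(p,0)$ is equivalent to $\Theta_p$.
\end{enumerate}
If $\theta\in\Lambda$ has no zero on the line at infinity, we can moreover take $\alpha_j\in\Lambda$ and $\deg g_j\leq3$.
\end{theorem}

\begin{proof}
We solve simultaneously for $\Omega$ and for the local equivalences. Local objects come in families indexed by $p\in S$ and are written in coordinates centred at $p$. We omit the index, and write $\Theta=A\,dx+B\,dy+C\,dt$.

\medskip\noindent\emph{Step 1: four linear operators.}
Near $p$ we have $x^m=i_{V_1}\theta$ and $y^m=i_{V_2}\theta$ for some $m$ and some vector fields $V_1,V_2$. Decompose a germ as $f=x^mf_{(1)}+y^mf_{(2)}+f_{(0)}$, where the first term contains all monomials divisible by $x^m$ and $f_{(0)}$ has degree less than $m$ in each variable. On the finite-dimensional space of remainders, choose a linear map $D_0$ such that $i_{D_0f}\theta=f$ whenever $f\in(a,b)$. Set
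$$Df=f_{(1)}V_1+f_{(2)}V_2+D_0f_{(0)},\qquad L\eta=(i_{V_1}\eta)_{(1)} .$$
Then $i_{Df}\theta=f$ for $f\in(a,b)$, and $L(f\theta)=f$ for all $f$. Fix $r_0>0$ such that $V_1,V_2$, the image of $D_0$ and the coefficients of $\Theta$ converge absolutely on the closed polydisc of radius $4r_0$. The operators $D$ and $L$ are bounded for $|\cdot|_r$, uniformly for $r_0\leq r\leq2r_0$.

Choose a space $W$ of polynomials which maps isomorphically onto $\C[x,y]/(a,b)=\bigoplus_p\OO_p/(a,b)$. For a family of germs $f$, let $\Pi f\in W$ be the polynomial congruent to $f$ at every $p$. It depends only on the remainders $f_{(0)}$.

The polynomial ideal $(a,b)$ contains monic polynomials $P_1(x)=\theta\wedge\sigma_1$ and $P_2(y)=\theta\wedge\sigma_2$ of degree at least $6$. Euclidean division gives $F=P_1F_{(1)}+P_2F_{(2)}+F_{(0)}$ for every polynomial $F$. As above, we set
$$\delta F=F_{(1)}\sigma_1+F_{(2)}\sigma_2+\delta_0F_{(0)},$$
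with $\delta_0$ linear and such that $\theta\wedge\delta F=F$ for $F\in(a,b)$. There is a constant $c_0\geq0$ with $\deg\delta F\leq\deg F+c_0$. Fix $r_1\geq1$ so large that the leading monomial of each $P_i$ has at least twice the norm $|\cdot|_{r_1}$ of the remaining terms. Then $\delta$ is bounded for $|\cdot|_{r_1}$. We also take $r_1\geq|p|+2r_0$ for all $p\in S$, so that the local norms $|\cdot|_{2r_0}$ of a polynomial are bounded by its global norm $|\cdot|_{r_1}$.

\medskip\noindent\emph{Step 2: two Banach algebras.}
For local germs we use Nagumo's norms \cite{N}:
$$\|f\|_j=\sup_{r_0\leq r<2r_0}(2-r/r_0)^j|f|_r .$$
They decrease with $j$ and satisfy
$$|f|_{r_0}\leq\|f\|_j\leq|f|_{2r_0},\qquad\|ff'\|_{i+j}\leq\|f\|_i\|f'\|_j,\qquad\|\partial f\|_{j+1}\leq 3(j+1)r_0^{-1}\|f\|_j,$$
where $\partial$ is $\partial_x$ or $\partial_y$. The last inequality follows from $|\partial f|_r\leq|f|_{r'}/(r'-r)$ with $r'-r=(2r_0-r)/(j+1)$.

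For small $\varepsilon>0$, let $\mathcal L$ and $\mathcal P$ be the Banach algebras of local and global series $\sum t^jf_j$, with norms $\sum\varepsilon^j\|f_j\|_j$ and $\sum\varepsilon^j|f_j|_{r_1}$ respectively. The operators $D,L,\Pi,\delta$ and the restriction $\mathcal P\to\mathcal L$ act coefficientwise, with bounds independent of $\varepsilon$. Let $\int$ denote the primitive in $t$ which vanishes at $t=0$. Then $\int$ and $\partial\int$ have norm $O(\varepsilon)$ on $\mathcal L$.

Let $m_0$ bound the degrees of $\theta$ and of the elements of $W$, and put $M=2m_0+2c_0$. Let $\mathcal P'$ be the closed space of $1$-forms $\sum t^j\chi_j$ over $\mathcal P$ such that $\deg\chi_j\leq M(j+1)-c_0$. Because of this degree bound, $\int$ and $\partial\int$ also have norm $O(\varepsilon)$ as maps from $\mathcal P'$ to forms over $\mathcal P$.

\medskip\noindent\emph{Step 3: a fixed point.}
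The unknowns are $\psi\in\mathcal L^2$ and $v\in\mathcal L$ at each $p$, and $\chi\in\mathcal P'$. Put
$$\Phi=\Big((x,y)+{\textstyle\int}\psi,\ t\Big),\qquad u=1+\sqrt\varepsilon\,v,\qquad\alpha=\theta+{\textstyle\int}\chi,\qquad\Phi^*\Theta=\alpha^\sharp+g^\sharp dt .$$
Thus $g^\sharp=C(\Phi)+A(\Phi)\psi_1+B(\Phi)\psi_2$. Put also
$$F=u\,g^\sharp-i_\psi\theta,\qquad g=\Pi F,\qquad K(\alpha)=\alpha\wedge dg+g\,d\alpha-(\alpha-\theta)\wedge\dot\alpha .$$
Consider the system
\begin{equation}\label{sys}
\psi=D(g-F),\qquad\chi=\delta K(\alpha),\qquad v=\varepsilon^{-1/2}L\big(\alpha-\theta-u(\alpha^\sharp-\theta)\big).
\end{equation}
The coefficient of $t^j$ in $K(\alpha)$ has degree at most $M(j+1)-2c_0$, so $\delta K(\alpha)$ satisfies the degree bounds of $\mathcal P'$.

Fix a radius and let $\varepsilon$ be small. On the ball of that radius, the right-hand side $T$ of \eqref{sys} is a holomorphic function of $(\psi,\chi,v)$. By Step 2, the quantities $\alpha-\theta$, $d\alpha-d\theta$ and $\alpha^\sharp-\theta$ are $O(\varepsilon)$, and $F=C|_{t=0}+O(\sqrt\varepsilon)$. Since $W$ is finite-dimensional, $dg$ is controlled by $g$. Hence $T=T_0+O(\sqrt\varepsilon)$, where $T_0$ is a constant element, independent of $t$ and $\varepsilon$. Apply this on the ball of radius $\|T_0\|+2$. Cauchy's inequalities show that, for small $\varepsilon$, the map $T$ is a contraction of the closed ball of radius $\|T_0\|+1$. So \eqref{sys} has a solution. It satisfies (1), and $u,\Phi$ converge. The third equation gives $u=1$ on $t=0$.

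\medskip\noindent\emph{Step 4: the fixed point is an unfolding.}
The coefficients of $g-F$ belong to $(a,b)$. The first equation therefore gives $i_\psi\theta=g-F$, that is, $g=u\,g^\sharp$. Thus $u\,\Phi^*\Theta=\alpha'+g\,dt$ with $\alpha'=u\,\alpha^\sharp$. This local form is integrable, which by \eqref{int} means $K(\alpha')=\theta\wedge\dot\alpha'$. The third equation says that $L(\alpha-\alpha')=0$.

We show by induction that $\alpha\equiv\alpha'$ modulo $t^{j+1}$ at every $p$. This is clear for $j=0$; assume it for $j$. The coefficient $K_j$ of $t^j$ in $K(\alpha)$ involves $\alpha$ only modulo $t^{j+1}$. Hence $K_j=(j+1)\,\theta\wedge\alpha'_{j+1}$ near every $p$. So the polynomial $K_j$ lies in $(a,b)$, and the second equation gives $K_j=(j+1)\,\theta\wedge\alpha_{j+1}$. Since the singularities are isolated, $\alpha_{j+1}-\alpha'_{j+1}=f\theta$ with $f$ holomorphic. Applying $L$ gives $f=0$.

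Thus $\Omega=u\,\Phi^*\Theta$ near each $(p,0)$, and $K(\alpha)=\theta\wedge\dot\alpha$ holds identically. The latter is the integrability of $\Omega$.

\medskip\noindent\emph{Step 5: degree two.}
Let $\mathcal I$ be the ideal sheaf of the singular scheme in $\PP^2$. Multiplication by $\theta$ gives exact sequences
$$0\longrightarrow\OO(k-4)\longrightarrow\Omega^1(k)\longrightarrow\mathcal I(k+1)\longrightarrow0 .$$
For $k=2$ we get $H^1(\mathcal I(3))=0$, so $W$ can be chosen among polynomials of degree at most $3$. For $k=4$ we get that every element of $(a,b)$ of degree at most $5$ lies in $\theta\wedge\Lambda$. As $\deg P_i\geq6$, we can then choose $\delta_0$ so that $\delta$ maps polynomials of degree at most $5$ into $\Lambda$. If all $\chi_j$ are in $\Lambda$, the coefficients of $K(\alpha)$ have degree at most $5$. So $T$ preserves this closed subspace, and the fixed point belongs to it.
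\end{proof}

\noindent\emph{Proof of Theorem \ref{main}, point 2.}
The condition is sufficient by Theorem \ref{suff}. Conversely, suppose that $p$ has a non-trivial unfolding $\Theta_p$. Choose an affine chart containing all the singular points. Apply Theorem \ref{glob}, with constant unfoldings at the other points. For an integer $N\geq M$, let $\omega^{(N)}$ be $z^{\nu+1}$ times the pull-back of $\Omega$ by
$$(X,Y,z)\longmapsto(X/z,\ Y/z,\ z^N).$$
The term $\theta$ contributes $\omega_\nu$. By the degree bounds, $t^j\alpha_j$ and $t^jg_jdt$ contribute homogeneous polynomial forms of degrees $\nu+Nj$ and $\nu+N(j+1)$. Their coefficients grow at most exponentially with $j$. So $\omega^{(N)}$ is a holomorphic integrable germ, equal to $\omega_\nu$ up to terms of order at least $\nu+N$. By construction, $z^{-\nu-1}E^*\omega^{(N)}$ is $\Omega$ with $t=z^N$. Therefore $\kappa(\omega^{(N)})=N\kappa(\Theta_p)$. These numbers are finite and pairwise distinct, whereas $\kappa(\omega_\nu)=\infty$. \qed

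\section{Singularities with non-zero linear part}

The following proposition is point 3 of Theorem \ref{main}.

\begin{proposition}\label{lin}
A singular germ $\theta\in\Omega^1(\C^2,0)$ with non-zero linear part is non-rigid if and only if it is ramified.
\end{proposition}

\begin{proof}
Replace $y^k$ by $y^k+t$ in \eqref{ram}. We obtain an unfolding with $(A,B)=(x,y^{k-1}C)$ and $C(0,y,0)=l_0(y^k)\not\equiv0$. As $k\geq2$, it is non-trivial.

Conversely, let $\Theta$ be a non-trivial one-parameter unfolding of $\theta$. If $\Theta(0)\neq0$, then by the Frobenius theorem $\theta=u\,df$ with $u$ a unit. The function $f$ has an isolated critical point with non-zero Hessian matrix. So it is conjugate to $x^2+y^k$, and $\theta$ is ramified.

Suppose now that $\Theta(0)=0$. Since $\theta$ is not a Kupka point, its linear part is the differential of a non-zero quadratic form. We may therefore assume that $A(x,0,0)$ has a simple zero. By Theorem \ref{loray}, a change of $x$ alone and a unit reduce $\Theta$ to $x\,dx+\eta_0+x\eta_1$, with $\eta_i$ forms in $(y,t)$. Integrability gives $d\eta_0=d\eta_1=\eta_0\wedge\eta_1=0$. By the factorization theorem of Mattei and Moussu \cite{MM}, $\eta_i=l_i(f)\,df$ for a single germ $f(y,t)$ vanishing at $0$. If $f_y(0)\neq0$, then $C\in(B)$ and $\Theta$ is trivial. So $f(y,0)$ has order $k\geq2$, and $k$ is finite because the singularity of $\theta$ is isolated. A change of $y$ gives $f(y,0)=y^k$, and $\theta$ takes the form \eqref{ram}.
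\end{proof}

\section{Dulac's theorem and limits of centres}

Let ${\rm Fol}(2)$ be the set of homogeneous forms $\omega_3$ of degree $3$ on $\C^3$ which satisfy (H). It is identified with an open subset of $\Lambda$. Let $\DD$ be the closure in ${\rm Fol}(2)$ of the set of forms such that $[\F_{\omega_3}]$ has a centre.

We use Dulac's theorem in the following homogeneous form. Case (1) gathers the first nine models of the list recalled in \cite[\S6]{CLR}, and case (2) is the tenth.

\begin{theorem}[Dulac \cite{D}, Cerveau--Lins Neto \cite{CLN}]\label{dulac}
If $\omega_3\in{\rm Fol}(2)$ has a centre, then one of the following holds:
\begin{enumerate}
\item $\omega_3$ has a homogeneous polynomial integrating factor of degree $4$;
\item $\ell\,\omega_3=3G\,dF-2F\,dG$, where $\ell,F,G$ are homogeneous of degrees $1,2,3$.
\end{enumerate}
\end{theorem}

We call $\omega_3$ \emph{extendable} if it is the restriction to a hyperplane of an integrable dicritical homogeneous form of degree $3$ on $\C^4$ which no non-zero constant vector field annihilates. This is the third condition in point 4 of Theorem \ref{main}.

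\begin{lemma}\label{closed}
Extendable forms make up a closed subset of ${\rm Fol}(2)$.
\end{lemma}

\begin{proof}
Let $\omega'$ be such an extension to $\C^3\times\C\ni(X,w)$, and let $c$ be its coefficient of $dw$ along $w=0$. The shear $(X,w)\mapsto(X+wv,w)$ replaces $c$ by $c+i_v\omega_3$. So we may assume that $c$ is orthogonal to all the $i_v\omega_3$, for a fixed Hermitian product. By rescaling $w$, we may also assume $\|\omega'-\omega_3\|=1$.

Along a convergent sequence in ${\rm Fol}(2)$, these normalized extensions have a convergent subsequence. Its limit $\omega'$ is a normalized extension of the limit $\omega_3$. No non-zero vector of $\C^3$ annihilates it. If $\partial_w+v$ annihilated it, then $c+i_v\omega_3=0$. Orthogonality would give $i_v\omega_3=0$, so $v=0$. Then $\F_{\omega'}$ would be invariant under $\partial_w$, and $\omega'$ would be a polynomial multiple of $\omega_3$. This forces $\omega'=\omega_3$, contradicting $\|\omega'-\omega_3\|=1$.
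\end{proof}

\begin{proposition}\label{DD}
\begin{enumerate}
\item Every $\omega_3\in{\rm Fol}(2)$ with a homogeneous polynomial integrating factor of degree $4$ belongs to $\DD$.
\item Every element of $\DD$ is extendable and has a rational integrating factor.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the logarithmic forms $f_1\cdots f_r\sum\lambda_i\,df_i/f_i$, with $r\geq2$, $\sum\deg f_i=4$ and $\sum\lambda_i\deg f_i=0$. They fall into four irreducible families, of types $(1,3)$, $(2,2)$, $(1,1,2)$ and $(1,1,1,1)$. It is classical that a generic member of each has a centre: use the nodal members of the pencil for the first two types, while the last two are families of Dulac \cite{D,CLN}. A generic member is also extendable. Indeed, extend the $f_i$ generically to $\C^4$. A constant field annihilating the resulting form must annihilate every $f_i$, and is therefore zero.

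Let $\omega_3$ have an integrating factor $\prod f_i^{n_i+1}$ of degree $4$, with distinct irreducible $f_i$, and put $F_1=\prod f_i^{n_i}$. By \cite{CM}, the associated closed form is $\sum\lambda_i\,df_i/f_i+d(H/F_1)$, with $\deg H=\deg F_1$. If $F_1=1$, then $\omega_3$ is logarithmic. Otherwise $\omega_3$ is the limit, as $\epsilon\to0$, of the logarithmic forms
$$(F_1+\epsilon H)\prod f_i\cdot\Big(\sum\lambda_i\frac{df_i}{f_i}+\frac1\epsilon\,d\log\frac{F_1+\epsilon H}{F_1}\Big).$$
So $\omega_3\in\DD$, which proves (1). By Lemma \ref{closed}, $\omega_3$ is also extendable.

Consider case (2) of Theorem \ref{dulac}. If $\ell$ divides $FG$, we are in case (1). Otherwise $F^3/G^2$ is constant modulo $\ell^2$, and we normalize this constant to $1$. Solving the congruence $F^3\equiv G^2$ modulo $\ell$, and then modulo $\ell^2$, gives linear forms $u_1,u_2,u_3$ with
$$F=u_1^2+\ell u_2,\qquad G=u_1^3+\tfrac32\ell u_1u_2+\ell^2u_3 .$$
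Regard $\ell,u_1,u_2,u_3$ as coordinates on $\C^4$. Then $(3G\,dF-2F\,dG)/\ell$ is the exceptional form of \cite{CLN}, and $\omega_3$ is its pull-back by a linear map. This map is injective, since no constant vector annihilates $\omega_3$. A constant field annihilating the exceptional form annihilates $F$ and $G$, so it is zero. Thus all forms with a centre are extendable, and by Lemma \ref{closed} so are all elements of $\DD$.

Finally, in both cases of Theorem \ref{dulac} we have $d(\ell\,\omega_3/Q)=0$ for some non-zero homogeneous $\ell$ and $Q$ of degrees $1$ and $5$. After clearing denominators, this equation is homogeneous in $\ell$ and in $Q$. By compactness of projective spaces, its solvability passes to limits.
\end{proof}

\section{Non-rigid points in degree two}

In this section $\omega_3\in{\rm Fol}(2)$. We choose an affine chart containing all its singular points, in which it is given by $\theta\in\Lambda$.

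\begin{lemma}\label{ramD}
If $[\F_{\omega_3}]$ has a ramified singular point, then $\omega_3\in\DD$.
\end{lemma}

\begin{proof}
Unfold \eqref{ram} by replacing $y^k$ with $v=y^k+ty$. For small $t\neq0$, let $y_0$ be a critical point of $v$. It is non-degenerate, and $v_0=v(y_0)=(1-k)y_0^k$ is small and non-zero. So $l_0(v_0)\neq0$, and the form $x\,dx+(l_0(v)+xl_1(v))\,dv$ is regular at $(0,v_0)$. Its pull-back therefore has a holomorphic first integral at $(0,y_0)$. The linear part there is $x\,dx+l_0(v_0)v''(y_0)(y-y_0)\,dy$, so this point is a centre.

By Theorem \ref{glob}, this local unfolding is induced by a global one, $\alpha+g\,dt$, with $\alpha|_t\in\Lambda$. The forms $\alpha|_t$ tend to $\theta$ and have a centre for small $t\neq0$.
\end{proof}

\begin{theorem}\label{two}
If $[\F_{\omega_3}]$ has a non-rigid singular point $p$, then $\omega_3\in\DD$.
\end{theorem}

\begin{proof}
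Suppose that $\omega_3\notin\DD$. By Theorem \ref{glob}, a non-trivial unfolding at $p$ is induced by some $\Omega=\alpha+g\,dt$, with $\alpha=A\,dx+B\,dy\in\Lambda$ and $\deg g\leq3$ for each $t$. For small $t$, the form $\alpha|_t$ lies in ${\rm Fol}(2)\setminus\DD$ and has no singular point at infinity. By Proposition \ref{DD},
\begin{equation}\tag{$*$}
\text{no $\alpha|_t$ has a polynomial integrating factor of degree at most $4$.}
\end{equation}

\medskip\noindent\emph{Reduction to a linear equation.}
The class of $g$ in the free module $\OO/(A,B)$ at $(p,0)$ is non-zero. So for each small $t\neq0$ there is a singular point $p_t$ near $p$ such that $g|_t$ is not in the local ideal $(A|_t,B|_t)$ at $p_t$. This point is non-rigid. By Proposition \ref{lin} and Lemma \ref{ramD}, its linear part is zero. Such a point has Milnor number at least $4$, out of a total of $7$. It is therefore unique, and depends holomorphically on $t$.

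We restrict $t$ to a small disc not containing $0$, and translate $p_t$ to the origin. This adds a combination of $A$ and $B$ to $g$, and keeps $\deg g\leq3$. We now have
$$\alpha=A_2\,dx+B_2\,dy+q\,(x\,dy-y\,dx),\qquad g=h_0+h_1+h_2+h_3,$$
where $A_2,B_2,q$ are quadratic forms and $h_i$ is homogeneous of degree $i$. For every $t$, the germ of $g$ at the origin is not in $(A,B)$.

Put $P=xA_2+yB_2=xA+yB$. The absence of singular points at infinity means that $P$ and $q$ are coprime. We may assume that $x$ does not divide $Pq$. Set $x=1/w$ and $y=s/w$, write $P(s)$ for $P(1,s)$, and do the same for the other homogeneous polynomials. Then
$$\Omega=-x^4P(s)\big[dw-(\beta w+\gamma)\,ds-G\,dt\big],$$
where
$$\beta=\frac{B_2}P=\frac1s+O(s^{-2}),\qquad\gamma=\frac qP=O(s^{-1}),\qquad G=\sum_{i=1}^4G_iw^i,\qquad G_i=\frac{h_{4-i}}P .$$
Integrability becomes
\begin{equation}\label{bern}
G_s+(\beta w+\gamma)G_w-\beta G=\dot\beta\,w+\dot\gamma .
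\end{equation}

For fixed $t$, with a prime denoting $\partial_s$, there are two ways to produce an integrating factor of $\alpha$.
\begin{itemize}
\item[(a)] If $f(s)\neq0$ is a rational solution of $f'=\beta f$, then $x^4P(s)f(s)$ is an integrating factor.
\item[(b)] If $f(s)$ is a rational solution of $f'=\beta f+\gamma$, then $x^4P(s)(w-f(s))$ is an integrating factor.
\end{itemize}
In both cases $f=O(s)$ at infinity, and the finite poles of $f$ are roots of $P$. If $Pf$ is a polynomial in $s$, the integrating factor is thus a polynomial in $x,y$ of degree at most $4$. This is excluded by $(*)$.

\medskip\noindent\emph{The polynomial $g$ is a cubic form.}
Fix $t$, and let $N$ be the degree of $G$ in $w$. For $i\geq2$, the coefficient of $w^i$ in \eqref{bern} gives
$$G_i'+(i-1)\beta G_i+(i+1)\gamma G_{i+1}=0 .$$
If $N\geq3$, the equations for $i=N$ and $i=N-1$ show that $f=-G_{N-1}/(NG_N)$ is as in (b). Its denominator $h_{4-N}$ has degree at most $1$, so $Pf$ is a polynomial. If $N=2$, then $f=1/G_2=P/h_2$ is as in (a). The function $Pf=P^2/h_2$ has no pole at a root of $P$, since $\deg h_2\leq2$, so it is again a polynomial. Both cases are excluded. Hence $g=h_3$ for all $t$, and \eqref{bern} reduces to
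\begin{equation}\label{last}
G_1'=\dot\beta,\qquad G_1=\dot\gamma/\gamma .
\end{equation}

\medskip\noindent\emph{End of the proof.}
If $A_2$ and $B_2$ were coprime, they would generate an ideal containing $(x,y)^3$. By Nakayama's lemma so would $A$ and $B$, and $g$ would lie in $(A,B)$. Hence $B_2$ and $P$ have a common root. So $\beta$ has at most two finite poles, counted with multiplicity, and the sum of its residues there is $1$.

By \eqref{last}, the rational function $\xi=\beta-\gamma'/\gamma$ does not depend on $t$. Let $s_0$ be a root of $P$, of multiplicity $m$, and suppose that it is not a pole of $\xi$. Since $q(s_0)\neq0$, the function $\beta$ has a simple pole at $s_0$ with residue $-m$. Therefore
$$\beta=-\frac m{s-s_0}+\frac{m+1}{s-s_1}$$
for some $s_1$. Then $f=(s-s_1)^{m+1}(s-s_0)^{-m}$ is as in (a) and $Pf$ is a polynomial, which is excluded.

So the roots of $P$ stay in the fixed finite set of poles of $\xi$. By continuity they do not move, and $\dot P$ is a scalar multiple of $P$. Now \eqref{last} gives $h_3=P\dot q/q-\dot P$. As $P$ and $q$ are coprime, $q$ divides $\dot q$. Thus $g=h_3$ is a scalar multiple of $P=xA+yB$, and lies in $(A,B)$. This is the desired contradiction.
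\end{proof}

\noindent\emph{Proof of Theorem \ref{main}, point 4.}
If $\omega_3$ is not determining, it has a non-rigid singular point by Theorem \ref{suff}. Then $\omega_3\in\DD$ by Theorem \ref{two}. Elements of $\DD$ are extendable by Proposition \ref{DD}.

Finally, let $\omega_3$ be extendable, with extension $\omega'$ on $\C^3\times\C$. This is an unfolding of $\omega_3$. If it were trivial, some field $\partial_w+V$ would annihilate it, and by homogeneity so would the constant field $\partial_w+V(0)$. So it is non-trivial. By Lemma \ref{cone} some singular point is non-rigid, and by point 2 the form $\omega_3$ is not determining. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{main}, point 1.}
For $\nu\leq2$ this is in \cite[\S2]{CLR}. Let $\nu=3$. The restriction $\omega'_3$ of $\omega_3$ to a generic $3$-plane satisfies (H). If all the singular points of $[\F_{\omega'_3}]$ are rigid, then $\F_\omega$ is conjugate to $\F_{\omega_3}$ by Theorem \ref{suff}(1). Otherwise $\omega'_3$ has a rational integrating factor, by Theorem \ref{two} and Proposition \ref{DD}. Then $\omega$ has a meromorphic one, by Theorem \ref{suff}(2). \qed

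\section{The case $\nu\geq4$: examples}

A \emph{transversely projective structure} for $\omega$ is given by meromorphic forms $\eta_1,\eta_2$ with $d\omega=\omega\wedge\eta_1$, $d\eta_1=\omega\wedge\eta_2$ and $d\eta_2=\eta_1\wedge\eta_2$. In each flow box with first integral $F$, it amounts to a meromorphic projective connection $S(F)\,dF^2$. Outside the poles of $S$, it gives local first integrals which differ by M\"obius transformations \cite{CLLPT}. Transversely affine foliations, and those given by closed forms, are transversely projective.

Let $\nu\geq4$, $k=\nu-3$ and $f=1+x^k$. We start from the Li\'enard equation
$$\theta'=\big(x+f(x)v\big)\,dx+v\,dv .$$
The following lemma is a special case of a theorem of Odani \cite{O}.

\begin{lemma}\label{odani}
The form $\theta'$ has no invariant algebraic curve in $\C^2$.
\end{lemma}

\begin{proof}
Let $F$ be an irreducible polynomial dividing $vF_x-(x+fv)F_v$. It is not a polynomial in $x$ alone, and comparing leading coefficients in $v$ shows that we can take it monic in $v$. Its roots $v_i(x)$ satisfy $x/v_i=-f-v_i'$, so $\sum x/v_i$ is a polynomial. At infinity, the Puiseux expansion of each root begins with $-x^{k+1}/(k+1)$ or with $-x^{1-k}$. If there are $N_1$ roots of the first kind and $N_2$ of the second, then
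$$\sum x/v_i+N_2f=-\big((k+1)N_1+(k-1)N_2\big)x^{-k}+o(x^{-k}).$$
The left-hand side is a polynomial, so $N_1=0$. All the roots are then bounded at infinity, hence constant. But no line $v={\rm const}$ is invariant.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}, point 5.}
Let $X,Y,z$ be the first three coordinates of $\C^n$, and put $V=Y^2+z^3$. The form
$$\omega=z^{\nu-4}V\,(z\,dV-2V\,dz)+\big(z^{\nu-2}X+(z^{\nu-3}+X^{\nu-3})V\big)(z\,dX-X\,dz)$$
is $z^{\nu+1}$ times the pull-back of $\theta'$ by $(X/z,V/z^2)$, so it is integrable. Its initial part is obtained by replacing $V$ with $Y^2$. This initial part is dicritical of degree $\nu$ and is not divisible by $z$. In the chart $z=1$ it equals
$$\theta=(x+fy^2)\,dx+2y^3\,dy,$$
which vanishes only at the origin. So (H) holds.

For $n=3$, the form $z^{-\nu-1}E^*\omega$ is the pull-back of $\theta'$ by $(x,y^2+z)$. Its coefficient of $dz$ along $z=0$ is $y^2\notin(x+fy^2,y^3)$, so $\kappa(\omega)=1$. For any $n$, a conjugacy with the cone would give a field $R+O(2)$ annihilating $\omega$. Its first three components, restricted to $\C^3$, would force $\kappa(\omega)=\infty$. So there is no such conjugacy.

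Suppose that $\F_\omega$ is transversely projective. Lift the structure to the blow-up. At the regular points of $\theta$, the plane $\PP^2$ in the exceptional divisor is transverse to the lifted foliation. The projective connections therefore restrict to a transversely projective structure for $\theta$ on $\PP^2$ minus the singular points. Its polar set is an invariant curve, and is algebraic by the theorems of Remmert--Stein and Chow. By Lemma \ref{odani}, applied to its image under $(x,y^2)$, it does not meet $\C^2$.

Since $\C^2\setminus\{0\}$ is simply connected, the structure gives a non-constant meromorphic first integral $H$ of $\theta$ there. It extends to the origin by Levi's theorem. The sum or the product of $H(x,y)$ and $H(x,-y)$ is non-constant, and descends to a meromorphic first integral of $\theta'$ at the origin. This is impossible: the eigenvalues of $\theta'$ there are $\exp(\pm2\pi i/3)$, and their ratio is not real. \qed

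\section{Conclusion}

Under (H), the alternative between conjugacy to the cone and the existence of a closed form holds in all dimensions, and it holds exactly for $\nu\leq3$. In dimension $3$, the moduli space of foliations with a given initial part, considered in the second problem of \cite{CLR}, is either a point or infinite. Theorem \ref{main} says which case occurs. For $\nu=3$ it is infinite exactly on $\DD$. Our proofs use Dulac's theorem and do not give a new proof of it.

The following questions remain open.
\begin{enumerate}
\item Describe the rigid plane germs with zero linear part. This would make point 2 as explicit in general as it is when all linear parts are non-zero.
\item Characterize the determining forms for $n\geq4$. Theorem \ref{suff} gives only a sufficient condition.
\item Describe the set of non-determining forms for $n=3$ and $\nu=4$, and compare it with the closure of the set of foliations of degree three having a centre.
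\end{enumerate}

\end{document}
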